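\documentclass[reqno]{amsart}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\ls}{{\mathcal L}}

\begin{document}

\title[The largest linear systems through multiple points]
{On the largest linear systems through multiple points of a product of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all multidegrees and all multiplicities, the largest
dimension of a linear system through multiple points of a product of
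projective spaces, when the points have distinct images in each factor. For
products of lines this proves the analogue of a conjecture of Catalisano and
Gimigliano, and we characterize the extremal configurations.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field of characteristic zero.

The dimension of a linear system with assigned multiple points depends on the
position of the points. Its smallest value is taken at general points. De Volder
and Laface~\cite{dl} computed this value for at most eight points of $\p^3$,
confirming in that case a conjecture of Laface and Ugaglia~\cite{lu}. Here we
study the largest value, which gives a bound that needs no genericity
assumption.

For points of $\p^n$ in linearly general position, Catalisano and
Gimigliano~\cite{cg} conjectured that the dimension is largest when the points
lie on a rational normal curve. The dimension for such points was computed
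in~\cite{ceg} and, in closed form, in~\cite{lps}. The same question makes sense
on $(\p^1)^n$, whose linear systems correspond to those of $\p^n$ under a
birational map \cite{cgg,lm}. Linearly general position in each factor means
that no two points share a coordinate, and the role of the rational normal
curve is played by the diagonal. This is also the hypothesis of Dyson's lemma
in the form given by Esnault and Viehweg~\cite{ev}.

We answer the question on $(\p^1)^n$ completely (Theorem~\ref{main}). In every
multidegree and for all multiplicities the dimension is largest for points of
the diagonal, where it is given by an explicit sum of non-negative terms. A
single multidegree suffices to recognize the extremal configurations
(Proposition~\ref{rigid}). The bound extends to all products of projective
spaces (Theorem~\ref{products}), and it gives the best possible estimate of
Dyson type for ordinary multiplicities (Corollary~\ref{dyson}).

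These results fall short of the main conjectures on $\p^n$. They do not
determine the dimension for general points. They give the conjecture
of~\cite{cg}, for every $n$ and every number of points, only in the degrees $d$
with $(n-1)d\leq m_1+\dots+m_n$ (Corollary~\ref{pn}). We also do not treat the
weighted multiplicities allowed in~\cite{ev}.

The proof uses the classical restriction sequence of Castelnuovo, as in the
Horace method~\cite{hi}. The closest earlier uses known to us are the bounds of
Cooper, Harbourne and Teitler~\cite{cht}, obtained by removing lines in the
plane, and the work of Guardo and Van Tuyl~\cite{gv} on $\p^1\times\p^1$. We
restrict to a fibre through a point of largest multiplicity, and we keep the
multiplicities that the remaining points force on that fibre. The
Clebsch--Gordan rule shows that for points of the diagonal this step loses
nothing.

Section 2 fixes the notation. Section 3 computes the dimension for points of a
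diagonal. The main theorem is proved in Section 4 and extended to products of
projective spaces in Section 5. Section 6 is an appendix which translates the
results to $\p^n$.

\section{Preliminaries}

Let $n\geq 0$ and let $u=(u_1,\ldots,u_n)$ be a vector of non-negative
integers. We write $|u|=\sum u_i$, and $R_u$ for the space of forms of
multidegree $u$ on $(\p^1)^n$. Given points $q_1,\ldots,q_r$ and integers
$m=(m_1,\ldots,m_r)$, let
\[
\ls(u;m)\subseteq R_u
\]
be the subspace of forms with multiplicity at least $m_j$ at $q_j$ for all $j$.
A multiplicity $m_j\leq0$ imposes no condition. We denote by $h(u;m)$ the
dimension of $\ls(u;m)$ as a vector space, so that the linear system has
dimension $h(u;m)-1$. The standard basis vectors are denoted by $e_i$, and
$x_+=\max\{x,0\}$.

\begin{definition}
Points $q_1,\ldots,q_r$ of a product of projective spaces are {\em separated}
if their images in each factor are pairwise distinct. A {\em diagonal} is the
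image of a map from $\p^1$ to the product, each component of which is an
isomorphism onto a line.
\end{definition}

Distinct points of a diagonal are separated. Any three separated points of
$(\p^1)^n$ lie on a diagonal. Separated points stay separated when a factor is
forgotten. For $n=0$ the product is a single point and the condition is empty.

\begin{definition}
Define integers $N_u(a)$, for $a\in\z$, by
\begin{equation}\label{gen}
\sum_a N_u(a)\,t^a=(1-t)\prod_{i=1}^n(1+t+\dots+t^{u_i}),
\end{equation}
and put
\begin{equation}\label{phi}
\Phi(u;m)=\sum_{a\in\z}N_u(a)
\Bigl(|u|-2a+1-\sum_{j=1}^r(m_j-a)_+\Bigr)_+ .
\end{equation}
\end{definition}

Only the indices $0\leq a\leq |u|/2$ contribute to~\eqref{phi}. Let $S_k$ be
the space of binary forms of degree $k$. The Clebsch--Gordan rule, which
follows by comparing characters, is the isomorphism of $SL_2$-modules
\begin{equation}\label{cg}
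R_u=S_{u_1}\otimes\dots\otimes S_{u_n}\cong
\bigoplus_{0\leq a\leq |u|/2}S_{|u|-2a}^{\oplus N_u(a)} .
\end{equation}
In particular all the terms of~\eqref{phi} are non-negative.

\section{Points of a diagonal}

\begin{proposition}\label{diagonal}
If $q_1,\ldots,q_r$ are distinct points of a diagonal of $(\p^1)^n$, then
$h(u;m)=\Phi(u;m)$.
\end{proposition}
\begin{proof}
After a change of coordinates in each factor we have $q_j=(p_j,\ldots,p_j)$,
with distinct $p_j\in\p^1$. Let $SL_2$ act diagonally, and fix one
isomorphism~\eqref{cg}.

Given $j$, choose a basis $x,y$ of $S_1$ with $x(p_j)=0$. Let $T_j\subset SL_2$
be the torus for which $x$ has weight $1$ and $y$ has weight $-1$. The space
$F_j\subseteq R_u$ of forms with multiplicity at least $m_j$ at $q_j$ is
spanned by the monomials of total degree at least $m_j$ in the $n$ copies of
$x$. Thus $F_j$ is the sum of the $T_j$-weight spaces of weight at least
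$2m_j-|u|$. Each summand of~\eqref{cg} is $T_j$-stable, so $F_j$ is the direct
sum of its intersections with the summands.

In $S_{|u|-2a}$ the monomial $x^ky^{|u|-2a-k}$ has weight $2(k+a)-|u|$. Hence
$F_j$ meets this summand in the binary forms which vanish to order at least
$(m_j-a)_+$ at $p_j$.

The decomposition~\eqref{cg} does not depend on $j$. Therefore
$\ls(u;m)=\bigcap F_j$ is also the direct sum of its intersections with the
summands. Its intersection with $S_{|u|-2a}$ has dimension
$\bigl(|u|-2a+1-\sum_j(m_j-a)_+\bigr)_+$.
\end{proof}

Taking no point, or a single point, we obtain
\begin{equation}\label{one}
\Phi(u;0)=\dim R_u,\qquad
\Phi(u;\mu)=\#\{\alpha\in\z^n\ |\ 0\leq\alpha_i\leq u_i,\ |\alpha|\geq\mu\}.
\end{equation}
These equalities also hold for $n=0$, directly from~\eqref{phi}.

\begin{example}\label{four}
For $u=(1,1)$ we have $N_u(0)=N_u(1)=1$. Thus $\Phi(u;m)=1$ for three or four
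simple points. The unique curve of bidegree $(1,1)$ through three separated
points is therefore the diagonal through them. Four separated points have
$h=1$ if they lie on a diagonal, and $h=0$ otherwise.
\end{example}

\section{Linear systems through separated points}

For $n\geq1$ we write $u'=(u_1,\ldots,u_{n-1})$, and $q_j'$ for the image of
$q_j$ in $(\p^1)^{n-1}$. The number $h(u';\,\cdot\,)$ always refers to the
points $q_j'$.

\begin{lemma}\label{restriction}
Let $q_1,\ldots,q_r\in(\p^1)^n$ be separated, and suppose that $c=u_n\geq1$.
Put $m'=(m_1,m_2-c,\ldots,m_r-c)$. Then
\[
h(u;m)\leq h(u-e_n;m-e_1)+h(u';m').
\]
\end{lemma}
\begin{proof}
Let $W\cong(\p^1)^{n-1}$ be the fibre through $q_1$ of the last projection, and
let $\ell$ be its equation. We restrict $\ls(u;m)$ to $W$.

A form in the kernel is $\ell G$, with $G\in R_{u-e_n}$. Since the points are
separated, $\ell$ vanishes at $q_1$ and at no other $q_j$. Hence
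$G\in\ls(u-e_n;m-e_1)$.

Now let $F\in\ls(u;m)$. Clearly $F_{|W}$ has multiplicity at least $m_1$ at
$q_1'$. For $j\geq2$ choose coordinates $x,y$ on the last factor, with $x$
vanishing at $q_j$, and write
\[
F=\sum_{k=0}^c x^ky^{c-k}F_k,\qquad F_k\in R_{u'} .
\]
Each $F_k$ has multiplicity at least $m_j-k\geq m_j-c$ at $q_j'$. As $F_{|W}$
is a linear combination of the $F_k$, it lies in $\ls(u';m')$.
\end{proof}

\begin{theorem}\label{main}
Let $q_1,\ldots,q_r$ be separated points of $(\p^1)^n$. Then, for all $u$ and
$m$,
\[
h(u;m)\leq\Phi(u;m),
\]
and equality holds if the points lie on a diagonal.
\end{theorem}
\begin{proof}
The case of a diagonal is Proposition~\ref{diagonal}. We prove the inequality
by induction on $n+|u|$.

If $n=0$, both sides are $1$ when all $m_j\leq0$, and $0$ otherwise. If all
$m_j\leq0$, both sides are $\dim R_u$. If $u_n=0$, forgetting the last factor
changes neither side. We may therefore assume that $c=u_n\geq1$ and, after
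renumbering the points, that $m_1=\max_j m_j\geq1$. Let $m'$ be as in
Lemma~\ref{restriction}.

\begin{claim}\label{recursion}
Under these assumptions, $\Phi(u;m)=\Phi(u-e_n;m-e_1)+\Phi(u';m')$.
\end{claim}

The points $q_j'$ are separated, so the inductive hypothesis applies to both
terms on the right in Lemma~\ref{restriction}. The claim then gives
$h(u;m)\leq\Phi(u;m)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{recursion}]
Splitting off the term $t^c$ from the last factor of~\eqref{gen}, we get
\begin{equation}\label{split}
N_u(a)=N_{u-e_n}(a)+N_{u'}(a-c).
\end{equation}
In the sum defining $\Phi(u';m')$ we write the summation index as $a-c$. The
three quantities in the claim become
\[
\sum_a N_u(a)\,g(a)_+,\qquad
\sum_a N_{u-e_n}(a)\,g_1(a)_+,\qquad
\sum_a N_{u'}(a-c)\,g_2(a)_+ ,
\]
where, with $\sigma(a)=\sum_{j\geq2}(m_j-a)_+$,
\begin{align*}
g(a)&=|u|-2a+1-(m_1-a)_+-\sigma(a),\\
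g_1(a)&=|u|-2a-(m_1-1-a)_+-\sigma(a),\\
g_2(a)&=|u|+c-2a+1-(m_1+c-a)_+-\sigma(a).
\end{align*}
Let $\Delta$ be the first sum minus the other two.

For $a<m_1$ we have $g(a)=g_1(a)=g_2(a)$. By~\eqref{split} these indices
contribute nothing to $\Delta$, whatever the function $\sigma$ is. For
$a\geq m_1$ we have $\sigma(a)=0$, because $m_1$ is the largest multiplicity.
Hence $\Delta$ does not change if $m_2,\ldots,m_r$ are deleted, and we may
assume that $r=1$.

In that case we use~\eqref{one}. Among the vectors $\alpha$ counted by
$\Phi(u;m_1)$, those with $\alpha_n\geq1$ are counted by $\Phi(u-e_n;m_1-1)$,
and those with $\alpha_n=0$ by $\Phi(u';m_1)$. So $\Delta=0$.
\end{proof}

The same recursion shows that only diagonals are extremal in all multidegrees.

\begin{proposition}\label{rigid}
Let $q_1,\ldots,q_r\in(\p^1)^n$ be separated, and let all $m_j\geq1$.
\begin{itemize}
\item[(a)] If $h(u;m)=\Phi(u;m)$ for all $u$, then the points lie on a
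diagonal.
\item[(b)] The same conclusion holds if $h(u;m)=\Phi(u;m)$ for one multidegree
$u$ with all $u_i\geq1$ and $|u|=\sum m_j-2$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $\delta=\Phi-h$, which is non-negative by Theorem~\ref{main}. Applying
Lemma~\ref{restriction} and Claim~\ref{recursion} to the $i$-th factor and the
$j$-th point gives
\begin{equation}\label{defect}
\delta(u;m)\geq\delta(u-e_i;m-e_j)
\qquad\text{if } u_i\geq1\text{ and }m_j=\max_l m_l\geq1 .
\end{equation}

Suppose that the points lie on no diagonal. Then $n\geq2$ and $r\geq4$, and for
some $i\geq2$ no automorphism of $\p^1$ sends the first coordinates of the
points to their $i$-th coordinates. After renumbering, the images of
$q_1,\ldots,q_4$ in the product of the first two factors lie on no diagonal. By
Example~\ref{four}, $\delta(u^0;m^0)=1$ for
\[
u^0=(1,1,0,\ldots,0),\qquad m^0=(1,1,1,1,0,\ldots,0).
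\]

Let $u$ be any multidegree with $u_1,u_2\geq1$ and $|u|=\sum m_j-2$. We can
pass from $m$ to $m^0$ by lowering a largest entry by one at each step: first
reach $(1,\ldots,1)$, and then lower the last $r-4$ entries. This takes
$\sum m_j-4=|u|-2$ steps, which is also the number of unit steps from $u$ to
$u^0$. By~\eqref{defect}, $\delta(u;m)\geq1$. This proves both statements.
\end{proof}

A single point of multiplicity $\mu$ imposes
$c_u(\mu)=\dim R_u-\Phi(u;\mu)$ conditions on $R_u$. The dependence among the
conditions imposed by different points is measured by
\[
s(u;m)=h(u;m)-\Bigl(\dim R_u-\sum_{j}c_u(m_j)\Bigr)\geq0 .
\]

\begin{corollary}\label{dyson}
Put $k_a=|u|-2a+1$. For separated points of $(\p^1)^n$,
\[
s(u;m)\leq\sum_{0\leq a\leq|u|/2}N_u(a)
\Bigl(\sum_j\min\{(m_j-a)_+,k_a\}-k_a\Bigr)_+ ,
\]
with equality for points of a diagonal. In particular $s(u;m)=0$ if all
$m_j\geq0$ and $\sum m_j\leq|u|+1$.
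\end{corollary}
\begin{proof}
By~\eqref{cg} and~\eqref{phi}, summing over $0\leq a\leq|u|/2$,
\[
\dim R_u=\sum_a N_u(a)k_a,\qquad
c_u(\mu)=\sum_a N_u(a)\min\{(\mu-a)_+,k_a\}.
\]
Put $y_a=\sum_j\min\{(m_j-a)_+,k_a\}$. Then
$\Phi(u;m)=\sum_a N_u(a)(k_a-y_a)_+$. The first assertion follows from
Theorem~\ref{main} and the identity $x_+-x=(-x)_+$.

For the last assertion we check that $y_a\leq k_a$. This is clear if at most
one $m_j$ exceeds $a$. Otherwise $y_a\leq\sum m_j-2a\leq k_a$.
\end{proof}

\section{Products of projective spaces}

Let $P=\p^{n_1}\times\dots\times\p^{n_k}$, with all $n_i\geq1$. We write
$h_P(u;m)$ for the dimension of the space of forms of multidegree
$u=(u_1,\ldots,u_k)$ with multiplicity at least $m_j$ at $q_j\in P$ for all
$j$. For $b=(b_1,\ldots,b_k)$ let $\gamma(b)$ be the product over $i$ of the
number of monomials of degree $b_i$ in $n_i-1$ variables.

\begin{theorem}\label{products}
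Let $q_1,\ldots,q_r$ be separated points of $P$. Then
\[
h_P(u;m)\leq\sum_{0\leq b_i\leq u_i}\gamma(b)\,
\Phi(u-b;\,m_1-|b|,\ldots,m_r-|b|),
\]
and equality holds if the points lie on a diagonal.
\end{theorem}
\begin{proof}
Choose coordinates $x_i,y_i,z_{i,1},\ldots,z_{i,n_i-1}$ on the $i$-th factor.
Let $\Lambda\cong(\p^1)^k$ be the locus where all the variables $z$ vanish.

Suppose first that the points lie in $\Lambda$. Write a form of multidegree $u$
as $F=\sum_\beta z^\beta F_\beta$. If the monomial $z^\beta$ has multidegree
$b$, then $F_\beta$ is a form of multidegree $u-b$ on $\Lambda$. The form $F$
has multiplicity at least $m_j$ at $q_j$ if and only if every $F_\beta$ has
multiplicity at least $m_j-|b|$ there. Hence
\[
h_P(u;m)=\sum_b\gamma(b)\,h(u-b;\,m_1-|b|,\ldots,m_r-|b|),
\]
and Theorem~\ref{main} applies. This also proves the statement on equality,
since a diagonal lies in $\Lambda$ for suitable coordinates.

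For arbitrary separated points, take general coordinates. Then for each $i$ the
ratios $(x_i:y_i)$ at the $r$ points are defined and pairwise distinct.
Multiply all the $z$-coordinates of the points by $t$. For $t\neq0$ this is an
automorphism of $P$, and for $t=0$ we get separated points of $\Lambda$. The
multiplicity conditions are linear equations on $F$ whose coefficients are
polynomials in $t$. So the space of solutions for $t=0$ has dimension at least
$h_P(u;m)$, and the first case gives the inequality.
\end{proof}

\section{Appendix on the birational map $\p^n\dashrightarrow(\p^1)^n$}

The correspondence below is the one used in \cite{cgg,lm}. Let $n\geq2$, and
let $p_1,\ldots,p_r$, with $r\geq n$, be points of $\p^n$ in linearly general
position. Fix a degree $d$ and multiplicities $0\leq m_j\leq d$, and put
\[
u=(d-m_1,\ldots,d-m_n),\qquad m_0=|u|-d=(n-1)d-\sum_{i=1}^n m_i .
\]
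Choose coordinates $x_0,\ldots,x_n$ such that $p_i$ is the coordinate point of
$x_i$ for $1\leq i\leq n$, and consider the map
\[
\varphi=(x_1/x_0,\ldots,x_n/x_0):\p^n\dashrightarrow(\p^1)^n .
\]

Setting $x_0=1$, a form of degree $d$ with multiplicity at least $m_i$ at $p_i$
for $i\leq n$ becomes a polynomial of degree at most $u_i$ in $x_i$ and of
total degree at most $d$. Such a polynomial is the same thing as an element of
$R_u$ with multiplicity at least $m_0$ at $q_0=(\infty,\ldots,\infty)$.

The points $p_j$ with $j>n$ lie off the hyperplane $x_0=0$, where $\varphi$ is
an isomorphism onto its image. A hyperplane $x_i=\lambda x_0$ contains $n-1$ of
the points $p_1,\ldots,p_n$, and so at most one of the others. Hence
$q_0,\varphi(p_{n+1}),\ldots,\varphi(p_r)$ are separated.

\begin{corollary}\label{pn}
For points of $\p^n$ in linearly general position, the space of forms of degree
$d$ with multiplicity at least $m_j$ at $p_j$ for all $j$ has dimension at most
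\[
\Phi(u;\,m_0,m_{n+1},\ldots,m_r).
\]
If $(n-1)d\leq m_1+\dots+m_n$, this value is attained by any distinct points of
a rational normal curve. Thus the conjecture of Catalisano and Gimigliano holds
in these degrees.
\end{corollary}
\begin{proof}
The bound is Theorem~\ref{main}. Suppose that $m_0\leq0$, so that $q_0$ imposes
no condition, and that the points lie on a rational normal curve $C$. On $C$
the forms $x_0$ and $x_i$ are non-proportional sections of a line bundle of
degree $n$, and they have $n-1$ common zeros. Hence $x_i/x_0$ has degree one on
$C$. So $\varphi$ maps $C$ to a diagonal, and Proposition~\ref{diagonal} gives
equality.
\end{proof}

\begin{remark}
When $m_0>0$ the bound need not be attained in linearly general position. The
reason is that $q_0$ does not lie on the diagonal $\varphi(C)$: the pole of
$x_i/x_0$ on $C$ is $p_i$, and these poles are distinct. For instance, six
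simple points of $\p^2$ in degree $3$ give $\Phi((2,2);1,1,1,1,1)=4$, which is
the value on a conic. For seven double points of $\p^4$ in degree $3$ the bound
is $\Phi((1,1,1,1);1,2,2,2)=2$, while the value on a rational normal quartic is
$1$. The argument given here does not settle the conjecture of~\cite{cg} in the
range $m_0>0$.
\end{remark}

\end{document}
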